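# Logics preserving degrees of truth from arbitrary varieties of residuated lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bou, Esteva, Font, Gil, Godo, Torrens and Verdú classified the logics that preserve degrees of truth with respect to varieties of commutative, integral residuated lattices. We remove both hypotheses. For an arbitrary variety of residuated lattices we determine when this logic is protoalgebraic, equivalential, finitely equivalential or algebraizable. The first three properties still coincide without integrality, but they are pairwise distinct without commutativity. We also determine exactly when the logic has a finite Hilbert calculus: it has one for every finitely based commutative variety, and none for the variety of all FL-algebras. Finally, we prove that the classification is undecidable, already for finitely based varieties of $\mathrm{FL}_{ew}$-algebras.

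## 1 Introduction and outline

Every variety $\mathsf K$ of residuated lattices determines two logics. The usual substructural logic $\vdash_{\mathsf K}$ preserves the property of lying above the unit $1$. The logic $\models^{\le}_{\mathsf K}$ preserves every lower bound of the truth values. The first is always algebraizable, whereas the position of the second in the Leibniz hierarchy depends on $\mathsf K$.

For commutative and integral $\mathsf K$, this position was found by Bou et al. [4, Theorems 4.5, 4.6, 4.12 and Corollary 4.11]. They proved that $\models^{\le}_{\mathsf K}$ is protoalgebraic exactly when $\mathsf K$ satisfies $x\wedge y^n\approx xy^n$ for some $n\ge1$, and that it is then finitely equivalential. It is algebraizable exactly when one can take $n=1$.

Our main result is the classification for all varieties. The role of $y^n$ is taken over by a *contraction term*: a term $g(x,y)$ such that, throughout $\mathsf K$, $g(x,1)$ is the greatest element and
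$$x\wedge g(x,y)\preccurlyeq xy\wedge yx. \tag{C}$$
We also need the notion of *finite depth*, which means that conjugation has to be iterated only a bounded number of times to generate a congruence filter. We prove:

| The logic $\models^{\le}_{\mathsf K}$ is | if and only if |
|---|---|
| protoalgebraic | $\mathsf K$ has a contraction term |
| equivalential | $\mathsf K$ has a contraction term in $y$ alone |
| finitely equivalential | $\mathsf K$ has a contraction term in $y$ alone, and finite depth |
| algebraizable | $y$ is a contraction term |

The first two conditions are also expressed by explicit sequences of equations. For commutative varieties the first three rows coincide, and the integral case of this fact is the theorem of [4]. In general the four rows are different, and even finite equivalentiality implies no equation $y^n\approx y^{n+1}$.

Two further results are new even in the setting of [4]. First, the calculus of [4, Theorem 2.12] uses a Modus Ponens whose major premise is required to be a theorem, and this stands for infinitely many rule schemes. We show that $\models^{\le}_{\mathsf K}$ has a finite calculus, with no side conditions, if and only if $\mathsf K$ is finitely based and has finite depth. Second, we show that no algorithm, given a finite basis of a variety of $\mathrm{FL}_{ew}$-algebras, distinguishes the case where $\models^{\le}_{\mathsf K}$ is intuitionistic logic from the case where it is not even protoalgebraic.

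The closest continuations of [4] are Font's [8] and Jansana's [12], on semilattice-based companions of algebraizable logics. For integral $\mathsf K$, the equivalence of items 1, 4 and 5 of our Theorem 3.7 is a case of a theorem in [8]. Our use of conjugates comes from the description of congruences by Blount and Tsinakis [2] and by Galatos and Ono [10]. Marcelino and Rivieccio [13] study finite axiomatizability for order-preserving logics of distributive lattices with negation. Our negative result for FL-algebras has a precedent in Zielonka's work on the Lambek calculus [15].

Moraschini [14] proved that the Leibniz classification of arbitrary finite Hilbert calculi is undecidable, and Galatos and St. John [11] exhibit many undecidable commutative substructural logics. Our reduction follows the pattern of the Adian–Rabin theorem and of Chagrov's method in modal logic (see [5, Chapter 17] and, recently, [6]).

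Section 2 introduces depth and settles finite axiomatizability. Section 3 contains the classification, and Section 4 its undecidability. Two computational lemmas are proved in Appendix A, and the separating examples are collected in Appendix B.

## 2 Definitions, basic properties and finite axiomatizability

A ***residuated lattice*** is an algebra $\langle A,\wedge,\vee,\cdot,\backslash,/,1\rangle$ consisting of a lattice and a monoid such that
$$ab\le c\iff b\le a\backslash c\iff a\le c/b.$$
We allow a fixed finite set of additional constants, about which nothing is assumed. With one such constant $0$ we obtain the variety $\mathsf{FL}$. Its subvariety $\mathsf{FL}_w$ is defined by $0\preccurlyeq x\preccurlyeq1$, and $\mathsf{FL}_{ew}$ by commutativity in addition.

Throughout, $\mathsf K$ is a non-trivial variety of residuated lattices. Products bind more strongly than divisions, ${\uparrow}X$ is the up-set generated by $X$, and lattice filters are non-empty. Variables and constants are the terms of height $0$.

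**Definition 2.1.** *We write $\Gamma\models^{\le}_{\mathsf K}\psi$ if there is a finite $\Gamma_0\subseteq\Gamma$ such that, for every evaluation $v$ in a member of $\mathsf K$, each lower bound of $v[\Gamma_0]$ lies below $v(\psi)$.*

For finite non-empty $\Gamma$ this says that $\mathsf K\models\bigwedge\Gamma\preccurlyeq\psi$. The logic has theorems exactly when $\mathsf K\models x\preccurlyeq\top$ for some closed term $\top$, as one sees by substituting $1$ for the variables of a theorem. We then say that $\mathsf K$ ***has a top***.

Every matrix $\langle\boldsymbol A,F\rangle$, with $\boldsymbol A\in\mathsf K$ and $F$ a lattice filter, is a model of the logic. These matrices determine the consequences of any non-empty $\Gamma$: consider the filter generated by $\Gamma$ in the free algebra. The logic $\vdash_{\mathsf K}$ is defined by the matrices $\langle\boldsymbol A,{\uparrow}1\rangle$.

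We use the terms
$$x\leftrightarrow y:=1\wedge(x\backslash y)\wedge(y\backslash x)\wedge(x/y)\wedge(y/x),$$
$$\sigma_u(y):=y\wedge1\wedge(u\backslash yu)\wedge(uy/u).$$
Thus $b\leftrightarrow c$ is the largest $m\le1$ such that $bm,mb\le c$ and $cm,mc\le b$. In particular $b\leftrightarrow b=1$, and $a\leftrightarrow1=a$ for $a\le1$. Each $\sigma_u$ is monotone, sends ${\uparrow}1$ to $1$, and satisfies
$$u\,\sigma_u(a)\le au,\qquad \sigma_u(a)\,u\le ua,\qquad \sigma_u(a)\sigma_u(b)\le\sigma_u(ab). \tag{1}$$
For $\bar u=(u_1,\dots,u_n)$, we call $\sigma_{\bar u}(a):=\sigma_{u_n}(\cdots\sigma_{u_1}(a)\cdots)$ a *conjugate of $a$ of length $n$*. The conjugate of length $0$ is $a$ itself.

**Definition 2.2.** *For $a\le1$, let $M_n(a)$ be the up-set generated by the finite products of conjugates of $a$ of length at most $n$, and let $M(a)=\bigcup_nM_n(a)$. The variety $\mathsf K$ has **depth at most $n$** if $M(a)=M_n(a)$ for all $a\le1$ in all its members. It has **finite depth** if this holds for some $n$.*

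Each $M_n(a)$ contains $1$ and is closed under products. It is a lattice filter, because $bc\le b\wedge c$ for $b,c\le1$. By (1), $\sigma_u$ maps $M_n(a)$ into $M_{n+1}(a)$. Hence $M(a)$ is the least up-set that contains $a$ and is closed under products and all the $\sigma_u$. Commutative varieties have depth $0$, since there $\sigma_u(a)=a$ for $a\le1$.

The next lemma, proved in Appendix A, is a quantitative form of the usual description of congruences.

**Lemma 2.3.** *Let $a\le 1$ in a residuated lattice.*

1. *If $b\leftrightarrow b'$ and $c\leftrightarrow c'$ belong to $M_n(a)$, then $(b\circ c)\leftrightarrow(b'\circ c')\in M_{n+1}(a)$ for each basic binary operation $\circ$.*
2. *If $t(y,\bar z)$ has height at most $n$, then $t(a,\bar c)\leftrightarrow t(1,\bar c)\in M_n(a)$ for all $\bar c$.*

A logic is ***finitely axiomatizable*** if it is generated by the substitution instances of finitely many finitary rules, axioms included.

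**Theorem 2.4.** *For every $\mathsf K$, these statements are equivalent:*

1. *$\models^{\le}_{\mathsf K}$ is finitely axiomatizable.*
2. *$\mathsf K$ is finitely based and has finite depth.*

*Proof.* $(1\Rightarrow2)$ Let $R$ be a finite calculus for the logic. Define a variety $\mathsf K'\supseteq\mathsf K$ of residuated lattices by the inequalities $\bigwedge\Gamma\preccurlyeq\psi$ for the rules $\Gamma\vdash\psi$ of $R$, with a new variable in place of an empty meet. The logic $\models^{\le}_{\mathsf K'}$ satisfies $R$, so every inequality valid in $\mathsf K$ is valid in $\mathsf K'$. Thus $\mathsf K=\mathsf K'$ is finitely based.

Let $n$ bound the heights of the formulas in $R$. Take $\boldsymbol A\in\mathsf K$ and $a\le1$, and put $M=M_n(a)$. Let $\boldsymbol A'$ be the algebra obtained from $\boldsymbol A$ by interpreting the constant $1$ as $a$, with nothing else changed. For each formula $\varphi$ in $R$, Lemma 2.3 gives
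$$\varphi^{\boldsymbol A'}(\bar c)\leftrightarrow\varphi^{\boldsymbol A}(\bar c)\in M,$$
with $\leftrightarrow$ computed in $\boldsymbol A$. Since $M$ is an up-set closed under products, it contains one of these two values if and only if it contains the other. Now $\langle\boldsymbol A,M\rangle$ satisfies $R$. Hence so does $\langle\boldsymbol A',M\rangle$, which is therefore a model of $\models^{\le}_{\mathsf K}$.

For every list $\bar u$ of variables we have $1\models^{\le}_{\mathsf K}\sigma_{\bar u}(1)$. In $\boldsymbol A'$, with $\bar u$ evaluated at $\bar c$, the premise has value $a\in M$ and the conclusion has value $\sigma^{\boldsymbol A}_{\bar c}(a)$. So $M$ contains all conjugates of $a$, and $M(a)=M_n(a)$.

$(2\Rightarrow1)$ Put $\mathit{Th}=\{\tau:\mathsf K\models1\preccurlyeq\tau\}$. We first show that $\mathit{Th}$ is generated from the instances of a finite set $B^*$ by the single rule (MP), which passes from $\varphi$ and $\varphi\backslash\psi$ to $\psi$.

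We use the Hilbert calculus for substructural logics of [10] (see also [9, Chapter 2]). As $\mathsf K$ is finitely based, it provides a finite set $B\subseteq\mathit{Th}$ whose instances generate $\mathit{Th}$ under (MP) and the three rules passing from $\varphi$ to $\varphi\wedge1$, to $\chi\backslash\varphi\chi$ and to $\chi\varphi/\chi$. Add to $B$ the following members of $\mathit{Th}$:
$$\sigma_u(y)\backslash(y\wedge1),\qquad \sigma_u(y)\backslash(u\backslash yu),\qquad \sigma_u(y)\backslash(uy/u), \tag{2}$$
$$\sigma_u(y\backslash z)\backslash\big(\sigma_u(y)\backslash\sigma_u(z)\big). \tag{3}$$

Let $\mathsf K$ have depth at most $n$, put $N=n+1$, and let $\bar u$ be a list of $N+1$ distinct variables other than $y$. In the free algebra, $\sigma_{\bar u}(y)\ge\sigma_{\bar u}(y\wedge1)\in M_n(y\wedge1)$ and $y\wedge1=\sigma_1(y)$. So $\mathsf K\models\gamma_1\cdots\gamma_r\preccurlyeq\sigma_{\bar u}(y)$, where each $\gamma_j$ has the form $\sigma_{\bar t}(y)$ for a list $\bar t$ of at most $N$ formulas. Add to $B$ also the formula
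$$\gamma_r\backslash\big(\cdots\backslash(\gamma_1\backslash\sigma_{\bar u}(y))\big), \tag{4}$$
which belongs to $\mathit{Th}$.

Let $B^*$ consist of the formulas $\sigma_{w_1,\dots,w_j}(\beta)$ with $\beta\in B$ and $0\le j\le N$, where $w_1,\dots,w_N$ are new variables. Let $T\subseteq\mathit{Th}$ be the closure of their instances under (MP). We show by induction on derivations that $\varphi\in T$ implies $\sigma_\chi(\varphi)\in T$ for every $\chi$.

- If $\varphi$ is an instance with $j<N$, then $\sigma_\chi(\varphi)$ is again an instance.
- If $\varphi$ is an instance with $j=N$, apply (MP) $r$ times to the instance of (4) ending in $\sigma_\chi(\varphi)$. Its antecedents are instances of members of $B^*$.
- If $\varphi$ was obtained by (MP), use (3).

By (2), $T$ is then closed under the other three rules as well. Hence $T=\mathit{Th}$.

Now consider the finite calculus
$$x,y\vdash x\wedge y,\qquad x\vdash x\beta\ \ (\beta\in B^*),\qquad (xy)(y\backslash z)\vdash xz,\qquad x(x\backslash y)\vdash y, \tag{5}$$
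where $x$ does not occur in $B^*$. Add the axiom $\top$ if $\mathsf K$ has a top. All these rules are sound.

We claim that $\varphi\vdash\varphi\tau$ for every $\tau\in\mathit{Th}$ and every $\varphi$. For instances of members of $B^*$ this is the second rule. If it holds for $\tau$ and for $\tau\backslash\tau'$, then
$$\varphi\vdash\varphi\tau\vdash(\varphi\tau)(\tau\backslash\tau')\vdash\varphi\tau',$$
which proves the claim. Consequently, if $\mathsf K\models\varphi\preccurlyeq\psi$, then $\varphi\vdash\varphi(\varphi\backslash\psi)\vdash\psi$. The first rule of (5) and the axiom $\top$ reduce all other consequences to this case. ∎

For commutative integral $\mathsf K$, one can take as $B^*$ any finite set of axioms for $\vdash_{\mathsf K}$ with (MP) as its only rule. So (5) is an explicit calculus in the cases of $\mathrm{FL}_{ew}$-, MTL-, BL- and MV-algebras.

**Corollary 2.5.** *The logic $\models^{\le}_{\mathsf K}$ is finitely axiomatizable if $\mathsf K$ is commutative and finitely based, or if $\mathsf K$ is generated by a finite algebra. It is not finitely axiomatizable if $\mathsf{FL}_w\subseteq\mathsf K\subseteq\mathsf{FL}$.*

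*Proof.* The commutative case is immediate. Suppose that $\mathsf K$ is generated by an $n$-element algebra. Baker's theorem [1] says that a finitely generated congruence distributive variety of finite type is finitely based, so it remains to bound the depth.

In the generating algebra, for $a\le1$, two consecutive terms of the sequence $a\ge\sigma_{u_1}(a)\ge\dots\ge\sigma_{u_1,\dots,u_n}(a)$ are equal. Hence $\sigma_{u_1,\dots,u_n}(y\wedge1)$ lies above the product of the $n$ conjugates obtained by omitting one $u_j$. This inequality holds throughout $\mathsf K$, so $M_n(a)=M_{n-1}(a)$, and the depth is at most $n-1$.

The negative statement follows from Example 2 in Appendix B. ∎

## 3 Classification in the Leibniz and Frege hierarchies

Our reference for the hierarchies is [7]. The logic $\models^{\le}_{\mathsf K}$ is ***protoalgebraic*** if some set $\Delta(x,y)$ of formulas in two variables satisfies
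$$\emptyset\models^{\le}_{\mathsf K}\Delta(x,x),\qquad x,\Delta(x,y)\models^{\le}_{\mathsf K}y. \tag{P}$$
It is ***equivalential*** if $\Delta$ can be chosen to satisfy also
$$\Delta(x,y),\Delta(z,w)\models^{\le}_{\mathsf K}\Delta(x\circ z,y\circ w) \tag{E}$$
for each binary connective $\circ$. Such a $\Delta$ is a set of *equivalence formulas*, and any two such sets are interderivable. The logic is ***finitely equivalential*** if there is a finite one. Since $\mathsf K$ is non-trivial, (P) forces $\Delta\ne\emptyset$, and hence forces $\mathsf K$ to have a top.

**Definition 3.1.** *A **contraction term** for $\mathsf K$ is a term $g(x,y)$ such that $\mathsf K$ satisfies $z\preccurlyeq g(x,1)$ and (C).*

To obtain explicit equations, let $T_n$ be the finite set of terms in $x,y$ of height at most $n$, and put
$$\kappa_0:=y\wedge1,\qquad \kappa_{n+1}:=\Big(\bigwedge_{t\in T_n}\sigma_t(\kappa_n)\Big)^2.$$
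Define $\kappa'_n$ in the same way, using only terms in $y$. All these terms take the value $1$ at $y=1$.

**Theorem 3.2.** *For every $\mathsf K$, these statements are equivalent:*

1. *$\models^{\le}_{\mathsf K}$ is protoalgebraic.*
2. *$\mathsf K$ has a contraction term.*
3. *$\mathsf K$ has a top and satisfies $x\wedge\top\kappa_n\preccurlyeq xy\wedge yx$ for some $n$.*

*Proof.* $(1\Rightarrow2)$ By finitarity, (P) holds for a single formula $\delta$, a conjunction of members of $\Delta$. Take $g=\delta(x,xy)\wedge\delta(x,yx)$.

$(2\Rightarrow1)$ Put $\delta(x,y)=g(x,(x\backslash y)\wedge1)$. Then $\delta(x,x)=g(x,1)$ is the top, and $x\wedge\delta(x,y)\le x(x\backslash y)\le y$.

$(2\Rightarrow3)$ The term $g(1,1)$ is a top. Work in the free algebra on $x,y$. By Lemma 2.3, the element $m=g(x,y\wedge1)\leftrightarrow\top$ belongs to $M(y\wedge1)$, and
$$x\wedge\top m\le x\wedge g(x,y\wedge1)\le xy\wedge yx. \tag{6}$$
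The up-set generated by the decreasing sequence $(\kappa_n)$ contains $y\wedge1$ and is closed under products and all the $\sigma_t$. So it contains $m$.

$(3\Rightarrow2)$ Take $g=\top\kappa_n$. ∎

For the next level, write $\widehat a:=\top a\top$. Note that $a$, $ab$ and $ba$ all lie below $\widehat a$. We consider unary terms $h$ that satisfy
$$h(1)\approx1,\qquad h(y)\preccurlyeq y\wedge1,\qquad x\wedge\widehat{h(y)}\preccurlyeq xy\wedge yx. \tag{H}$$
We denote the $k$-th iterate of $h$ by $h_k$, with $h_0(y)=y$.

**Lemma 3.3.** *Suppose that $\mathsf K$ has a top and satisfies (H).*

1. *For $a\le1$ in a member of $\mathsf K$, we have $M(a)={\uparrow}\{h_k(a):k\ge0\}$ and $M_n(a)\subseteq{\uparrow}h_{n+1}(a)$.*
2. *The set $\Delta_h=\{\top h_k(x\leftrightarrow y)\top:k\ge0\}$ is a set of equivalence formulas for $\models^{\le}_{\mathsf K}$.*

*Proof.* 1. For all $b$ and $p$, both $b\,h(p)$ and $h(p)\,b$ lie below $b\wedge\widehat{h(p)}$. Hence
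$$b\,h(p)\le pb,\qquad h(p)\,b\le bp, \tag{7}$$
and so $h(p)\le\sigma_b(p)$. By induction, using the monotonicity of $\sigma_b$, every conjugate of $a$ of length at most $n$ lies above $h_n(a)$.

Moreover $h(p)\le p^r$ for all $r\ge0$. Indeed, $h(p)\le 1$, and $h(p)\le p^r$ implies $h(p)\le p^r\wedge\widehat{h(p)}\le p^{r+1}$. Taking $p=h_n(a)$ gives $M_n(a)\subseteq{\uparrow}h_{n+1}(a)$. Conversely, $h_k(1)=1$, so $h_k(a)\in M(a)$ by Lemma 2.3.

2. Every member of $\Delta_h(x,x)$ equals $\top$, and $x\wedge\top h(x\leftrightarrow y)\top\le x(x\leftrightarrow y)\le y$. This proves (P).

For (E), let $F$ be a lattice filter of $\boldsymbol A\in\mathsf K$, and put $F^\circ=\{q:\widehat q\in F\}$. This is an up-set containing $1$. By part 1,
$$\Delta_h(b,b')\subseteq F\iff M(b\leftrightarrow b')\subseteq F^\circ. \tag{8}$$

We claim that if $a\le 1$ and $M(a)\subseteq F^\circ$, then $qp\in F^\circ$ for all $q\in F^\circ$ and $p\in M(a)$. Choose $k$ with $h_k(a)\le p$. By (H), and then (7) with $b=\top$,
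$$\widehat q\wedge\widehat{h_{k+2}(a)}\le\top q\top h_{k+1}(a)\le\top q\,h_k(a)\top\le\widehat{qp}.$$
The left-hand side belongs to $F$, which proves the claim.

Suppose now that $F$ contains $\Delta_h(b,b')$ and $\Delta_h(c,c')$. Put $a=b\leftrightarrow b'$ and $a'=c\leftrightarrow c'$. By (8) and the claim, $F^\circ$ contains all finite products of elements of $M(a)\cup M(a')$. The up-set generated by these products contains $aa'$ and is closed under products and, by (1), under all the $\sigma_u$. Thus $M(aa')\subseteq F^\circ$.

As $a,a'\in M_0(aa')$, Lemma 2.3 shows that $a''=(b\circ c)\leftrightarrow(b'\circ c')$ belongs to $M(aa')$. Hence $M(a'')\subseteq F^\circ$, and (8) gives (E). ∎

**Theorem 3.4.** *For every $\mathsf K$, these statements are equivalent:*

1. *$\models^{\le}_{\mathsf K}$ is equivalential.*
2. *$\mathsf K$ has a contraction term in which $x$ does not occur.*
3. *$\mathsf K$ has a top and satisfies $x\wedge\top\kappa'_n\preccurlyeq xy\wedge yx$ for some $n$.*
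4. *$\mathsf K$ has a top and satisfies (H) for some unary term $h$.*

*Proof.* $(1\Rightarrow2)$ By (E) and the first half of (P), $\Delta(1,y)$ entails $\Delta(x\cdot1,xy)$ and $\Delta(1\cdot x,yx)$. Therefore $x,\Delta(1,y)\models^{\le}_{\mathsf K}xy\wedge yx$. By finitarity, a conjunction of members of $\Delta(1,y)$ is a contraction term.

$(2\Leftrightarrow3)$ Argue as in Theorem 3.2, finding $m$ and $\kappa_n'\le m$ in the free algebra on $y$.

$(2\Rightarrow4)$ Put $h(y)=y\wedge1\wedge\big((\top\backslash g(y))/\top\big)$. Then $h(1)=1$ and $\widehat{h(y)}\le g(y)$.

$(4\Rightarrow1)$ This is Lemma 3.3. ∎

**Theorem 3.5.** *For every $\mathsf K$, these statements are equivalent:*

1. *$\models^{\le}_{\mathsf K}$ is finitely equivalential.*
2. *$\models^{\le}_{\mathsf K}$ is equivalential and $\mathsf K$ has finite depth.*
3. *$\mathsf K$ has a top and, for some unary term $e$, satisfies*
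$$e(1)\approx1,\qquad e(y)\preccurlyeq y\wedge1,\qquad x\,e(y)\approx x\wedge\top e(y)\top\approx e(y)\,x.$$

*Proof.* Each statement yields a term $h$ satisfying (H): use Theorem 3.4 for the first two, and $h=e$ for the third. Fix such an $h$, and consider the condition

$(*)$ there is a $k$ such that $M(a)={\uparrow}h_k(a)$ for all $a\le1$ in all members of $\mathsf K$.

$(1\Rightarrow*)$ The set $\Delta_h$ is interderivable with a finite set, hence with a finite subset of itself. Its members decrease, so one of them, say the $k$-th, entails all the others. Evaluating at $(a,1)$ and using (H), we get
$$h_k(a)\le1\wedge\widehat{h_{l+1}(a)}\le h_l(a)$$
for all $l$. Now apply Lemma 3.3.

$(*\Rightarrow1)$ The $k$-th member of $\Delta_h$ entails all the others.

$(2\Rightarrow*)$ If the depth is at most $n$, Lemma 3.3 gives $(*)$ with $k=n+1$.

$(*\Rightarrow3)$ Put $e(y)=h_k(y\wedge1)$, and let $p=e(b)$. Then $h(p)\le p$ and $h(p)\in M(b\wedge1)={\uparrow}p$, so $h(p)=p$. By (H), $c\wedge\widehat p\le cp\wedge pc$ for every $c$. Both $cp$ and $pc$ lie below $c\wedge\widehat p$, so the three elements are equal.

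$(3\Rightarrow2)$ The logic is equivalential by Theorem 3.4. Let $a\le1$. The element $e(a)$ is central, and it is idempotent, as we see by taking $x=e(a)$. So ${\uparrow}e(a)$ contains $a$ and is closed under products and all the $\sigma_u$. If $e$ has height $n$, Lemma 2.3 now gives $M(a)\subseteq{\uparrow}e(a)\subseteq M_n(a)$. ∎

Together with Theorem 2.4, this shows that if $\mathsf K$ is finitely based and its logic is equivalential, then the logic is finitely equivalential exactly when it is finitely axiomatizable. It also shows that the collapse found in [4] does not depend on integrality.

**Corollary 3.6.** *If $\mathsf K$ is commutative, or more generally has depth $0$, these statements are equivalent:*

1. *$\models^{\le}_{\mathsf K}$ is protoalgebraic.*
2. *$\mathsf K$ has a top and satisfies $x\wedge\top(y\wedge1)^n\preccurlyeq xy\wedge yx$ for some $n\ge1$.*
3. *$\models^{\le}_{\mathsf K}$ is finitely equivalential.*

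*Proof.* For $(1\Rightarrow2)$, the element $m$ in (6) lies above a power of $y\wedge1$. Theorems 3.4 and 3.5 give $(2\Rightarrow3)$, and $(3\Rightarrow1)$ is trivial. ∎

For commutative integral $\mathsf K$, item 2 reads $x\wedge y^n\preccurlyeq xy$. Putting $x=y^n$ gives $y^n\approx y^{n+1}$, and then replacing $y$ by $y^n$ gives $x\wedge y^n\approx xy^n$. The converse is clear, so we recover the criterion of [4].

A non-integral instance of item 2 is the idempotent chain $\bot<1<\top$, with $\bot$ absorbing and $\top$ named by a constant. Without the hypothesis on depth the corollary fails. Appendix B gives subvarieties of $\mathsf{FL}_w$ whose logics are protoalgebraic but not equivalential, and equivalential but not finitely equivalential.

We turn to the top of the hierarchies. The Leibniz congruence $\boldsymbol\Omega F$ is the largest congruence compatible with $F$. A logic is *selfextensional* if interderivability is a congruence, and *Fregean* if interderivability modulo each theory is a congruence.

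**Theorem 3.7.** *For every $\mathsf K$, these statements are equivalent:*

1. *$\models^{\le}_{\mathsf K}$ is algebraizable.*
2. *$\boldsymbol\Omega$ is injective on the lattice filters of each member of $\mathsf K$.*
3. *$\models^{\le}_{\mathsf K}$ is Fregean.*
4. *$\vdash_{\mathsf K}$ is selfextensional.*
5. *$\models^{\le}_{\mathsf K}$ and $\vdash_{\mathsf K}$ coincide.*
6. *$y$ is a contraction term, that is, $\mathsf K\models xy\approx x\wedge y$.*

*Proof.* Item 6 is equivalent to the pair of inequalities $x\preccurlyeq1$ and $x\preccurlyeq x^2$. It says that $\mathsf K$ consists of generalized Heyting algebras. Then 1, 3, 4 and 5 hold by [4, Proposition 4.3 and Theorem 4.12], where additional constants play no role. The implication $(1\Rightarrow2)$ is a general property of algebraizable logics.

$(2\Rightarrow6)$ In any residuated lattice, $\boldsymbol\Omega({\uparrow}1)$ is the identity. Indeed, if it relates $a$ and $b$, it relates $a\backslash b$ to $a\backslash a\ge1$, so $a\le b$, and symmetrically $b\le a$. Given a lattice filter $F$ of $\boldsymbol A\in\mathsf K$, its image in $\boldsymbol A/\boldsymbol\Omega F$ also has the identity as its Leibniz congruence. So that image is ${\uparrow}1$, and $F$ contains $1$ and is closed under products. Taking $F={\uparrow}a$ gives $a\le1$ and $a\le a^2$.

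$(3\Rightarrow6)$ Modulo the theory generated by $1$, the formulas $x$ and $x\wedge1$ are interderivable. Hence $1,(x\wedge1)\backslash1\models^{\le}_{\mathsf K}x\backslash1$, which gives $x\preccurlyeq1$. Modulo the theory generated by $x$, the formulas $x$ and $1$ are now interderivable. Hence $x,1\cdot1\models^{\le}_{\mathsf K}x^2$, which gives $x\preccurlyeq x^2$.

$(4\Rightarrow6)$ In $\vdash_{\mathsf K}$, the formulas $x$ and $x\wedge1$ are interderivable and $(x\wedge1)\backslash1$ is a theorem. So $x\backslash1$ is a theorem, and $\mathsf K$ is integral. Then $x$ and $x^2$ are interderivable, so $x\backslash x^2$ is a theorem too. ∎

## 4 Undecidability of the classification

In this section we work inside $\mathsf{FL}_{ew}$, and so within the framework of [4]. We write $\to$ for the residual and $\neg x$ for $x\to0$.

By the Novikov–Boone theorem [3], there is a finitely presented group $G$ with unsolvable word problem. Denote its identity by $\varepsilon$. Fix a finite presentation of $G$ as a semigroup, with generators $s_1,\dots,s_k$ and relations $u_j=v_j$ $(1\le j\le r)$ between non-empty words.

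Put $m=2k+6$. For $1\le i,j\le m$ define relations $R_{ij}$ on $G$ as follows. We set
$$R_{12}=G\times(G\smallsetminus\{\varepsilon\}),\qquad R_{2,l+3}=\{(p,ps_l):p\in G\}\quad(1\le l\le k).$$
The relations $R_{21}$ and $R_{l+3,2}$ are their converses, and every other $R_{ij}$ is the identity.

Let $L_i$ consist of the pairs $(X,i)$ with $X\subseteq G$, ordered by inclusion, together with a new least element $b_i$. Its greatest element is $t_i=(G,i)$. The algebra $\boldsymbol D$ is ordered by stacking these blocks:
$$0<L_m<\dots<L_1<d<1.$$
Its product has unit $1$ and absorbing element $0$. We put $dz=zd=z$ for $z\le d$, with the single exception $d\cdot(\emptyset,1)=(\emptyset,1)\cdot d=b_1$. For $z\in L_i$ and $z'\in L_j$ we put
$$zz'=\begin{cases}0&\text{if }i+j>m,\\ (\emptyset,i+j)&\text{if }i+j\le m,\ z=(X,i),\ z'=(Y,j)\text{ and }R_{ij}[X]\cap Y\ne\emptyset,\\ b_{i+j}&\text{otherwise.}\end{cases}$$

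Define the following terms, where $c$ abbreviates $c(x)$:
$$\begin{aligned}
c(x)&:=\neg\neg\big((x\vee\neg x)^2\big)\to(x\vee\neg x)^2,\\
o(x)&:=c\to c^3,\\
\pi(x,y)&:=\big(y\wedge\neg\neg(c^2)\big)\vee c^2,\\
f_l(x,y)&:=\big(((\pi(x,y)\to c^{l+5})\to c^{l+6})\to c^5\big)\to c^4\qquad(1\le l\le k).
\end{aligned}$$
They recover the action of $G$ from any element of any block $L_i$. The verification is in Appendix A.

**Lemma 4.1.** *$\boldsymbol D$ is an $\mathrm{FL}_{ew}$-algebra. For every $a\in L_1\cup\dots\cup L_m$:*

1. *$c(a)=t_1$ and $o(a)=(\{\varepsilon\},2)$.*
2. *The map $\pi(a,-)$ is a retraction of $D$ onto $\{(X,2):X\subseteq G\}$.*
3. *If $\pi(a,z)=(X,2)$, then $f_l(a,z)=(Xs_l,2)$.*

For non-empty words, define $f_{s_l}:=f_l$ and $f_{ws_l}(x,y):=f_l(x,f_w(x,y))$. Given non-empty words $u,v$, let $\mathsf K_{u,v}$ be the subvariety of $\mathsf{FL}_{ew}$ defined by
$$(x\to x^2)\vee\big(f_{u_j}(x,y)\leftrightarrow f_{v_j}(x,y)\big)\approx1\qquad(1\le j\le r), \tag{9}$$
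$$(x\to x^2)\vee\neg\Big(\big(f_u(x,o(x))\leftrightarrow f_v(x,o(x))\big)^{m+1}\Big)\approx1. \tag{10}$$

**Theorem 4.2.** *If $u=v$ in $G$, then $\mathsf K_{u,v}$ is the variety of Heyting algebras. Otherwise $\models^{\le}_{\mathsf K_{u,v}}$ is not protoalgebraic.*

*Proof.* Heyting algebras satisfy $x\to x^2\approx1$, so they belong to $\mathsf K_{u,v}$. Suppose that $u=v$ in $G$, and let $\boldsymbol A\in\mathsf K_{u,v}$ be subdirectly irreducible. In a subdirectly irreducible $\mathrm{FL}_{ew}$-algebra, $1$ is join-irreducible [9].

Assume that some $a\in A$ is not idempotent, so that $a\to a^2\ne1$. By (9), the maps $f_{u_j}(a,-)$ and $f_{v_j}(a,-)$ coincide on $A$ for each $j$. Since $u=v$ follows from these relations, $f_u(a,-)=f_v(a,-)$. Then (10) gives $\neg1=1$, so $\boldsymbol A$ is trivial, a contradiction. Hence $\mathsf K_{u,v}$ satisfies $x\approx x^2$ and consists of Heyting algebras.

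Suppose now that $u\ne v$ in $G$. We check that $\boldsymbol D\in\mathsf K_{u,v}$. If $x$ takes one of the idempotent values $0,d,1$, the equations hold trivially. For the other values, (9) follows from Lemma 4.1. In (10) the equivalence takes the value $(\{u\},2)\leftrightarrow(\{v\},2)=t_1$, and $t_1^{m+1}=0$, so (10) holds as well.

Finally, for every $n\ge1$,
$$(\emptyset,1)\wedge d^n=(\emptyset,1)\not\le b_1=(\emptyset,1)\cdot d.$$
By Corollary 3.6 the logic is not protoalgebraic. ∎

**Corollary 4.3.** *Let $\mathcal C$ be any class of protoalgebraic logics that contains intuitionistic logic. It is undecidable, given a finite basis of a variety $\mathsf K\subseteq\mathsf{FL}_{ew}$, whether $\models^{\le}_{\mathsf K}$ belongs to $\mathcal C$.*

*Proof.* The equations (9) and (10) are computable from $u$ and $v$. ∎

This covers all four levels of the classification and, by Theorem 3.7, the property of being Fregean.

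## A Proofs of two lemmas

*Proof of Lemma 2.3.* 1. Put $m=(b\leftrightarrow b')(c\leftrightarrow c')\in M_n(a)$, $p=b\circ c$ and $p'=b'\circ c'$. We first check that $mpm\le p'$.

For the product, $(mb)(cm)\le b'c'$. For $\wedge$ and $\vee$, use $mbm\le b'$ and $mcm\le c'$, together with monotonicity and distributivity over joins. For the left division,
$$b'm(b\backslash c)m\le b(b\backslash c)m\le cm\le c',$$
and the right division is dual. By symmetry, $mp'm\le p$ too.

Let $q=m\,\sigma_p(m)\,\sigma_{p'}(m)\,m\in M_{n+1}(a)$. All four factors lie below $1$, so (1) gives
$$pq\le p\,\sigma_p(m)\,m\le mpm\le p',\qquad qp\le m\,\sigma_p(m)\,p\le mpm\le p'.$$
In the same way $p'q,qp'\le p$. Hence $q\le p\leftrightarrow p'$.

2. For terms of height $0$, use $a\leftrightarrow1=a$ and $b\leftrightarrow b=1$. The induction step is part 1. ∎

*Proof of Lemma 4.1.* The order of $\boldsymbol D$ is a finite stack of complete lattices, so it is complete. The product is commutative because $R_{ji}$ is the converse of $R_{ij}$.

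For associativity, triples containing $0$ or $1$ are trivial. A product of three elements of $L_i,L_j,L_l$ is $b_{i+j+l}$ however it is bracketed, or $0$ if $i+j+l>m$. For $z\in L_i$ and $z'\in L_j$ we have $(dz)z'=zz'=d(zz')$. This is because $b_1$ and $(\emptyset,1)$ have the same product with $z'$, and $zz'\notin L_1$. Finally, $d(dz)=dz=(dd)z$ for all $z$.

Multiplication by $z\in L_i$ sends $1$ to $z$, sends $d$ to an element of $L_i$ below $z$, and maps $L_j$ into $L_{i+j}$ or to $0$. On $L_j$ it is either constant, or equal to $b_{i+j}$ on a principal ideal and to $(\emptyset,i+j)$ elsewhere. Multiplication by $d$ only moves $1$ to $d$, and the unique atom of $L_1$ to $b_1$.

So every multiplication map is monotone, fixes $0$, and preserves non-empty joins inside each block. The join of a non-empty set is the join of its part in the highest block that it meets. Hence all joins are preserved, and the product is residuated.

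From the definition of the product we read off
$$\neg z=t_{m+1-i}\quad(z\in L_i),\qquad (X,i)\to b_{i+j}=(G\smallsetminus R_{ij}[X],\,j)\quad(i+j\le m). \tag{11}$$

As $m$ is even, $a\vee\neg a$ lies in some $L_j$ with $2j\le m$. Its square $w$ is $b_{2j}$ or $(\emptyset,2j)$, so $w<t_{2j}=\neg\neg w$. Since $t_{2j}d\not\le w$ and $t_{2j}t_1\le w$, we get $c(a)=t_1$.

Next, $t_1^2=(\emptyset,2)$ and $t_1^j=b_j$ for $3\le j\le m$. By (11), $o(a)=t_1\to b_3=(\{\varepsilon\},2)$. Also $\pi(a,z)=(z\wedge t_2)\vee(\emptyset,2)$, which proves item 2. By (11) again, the four implications in $f_l$ act as follows:
$$(X,2)\mapsto(G\smallsetminus Xs_l,\,l+3)\mapsto(Xs_l,3)\mapsto(G\smallsetminus Xs_l,\,2)\mapsto(Xs_l,2).$$
This proves item 3. ∎

## B Three examples

All three algebras belong to $\mathsf{FL}_w$, so $\top=1$. We write ${\sim}y=y\backslash0$ and $-y=0/y$. In each example, $\mathsf K$ is the variety generated by the algebra.

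**Example 1: protoalgebraic but not equivalential**

Take the chain $0<p<q<a<1$, with unit $1$ and absorbing element $0$. On $\{p,q,a\}$ put $aa=a$ and $qa=q$, and let all other products be $p$. This product is associative and monotone, hence residuated.

The inequality $x\wedge y^2\preccurlyeq xy$ holds. For $y=a$ it follows from $xa=x\wedge a$, for $y\in\{p,q\}$ from $y^2=p$, and for $y\in\{0,1\}$ it is trivial. So $(x\backslash y)^2$ satisfies (P), and the logic is protoalgebraic.

Suppose that $g(y)$ is a contraction term. The set $\{0,a,1\}$ is a subalgebra, and identifying all non-zero elements is a congruence. Since $g(1)=1$, it follows that $g(a)\in\{a,1\}$. Then $q\wedge g(a)=q\not\le p=aq$, contrary to (C). By Theorem 3.4 the logic is not equivalential.

**Example 2: equivalential but not finitely equivalential**

This example imitates the local consequence of the modal logic K, which has the same two properties (see [7]).

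Let $S$ be the semigroup with a zero and elements $v_i,e_i$ $(i\in\mathbb Z)$ whose only non-zero products are
$$v_iv_i=v_i,\qquad v_ie_i=e_i=e_iv_{i+1}.$$
Its non-empty two-sided ideals form a complete lattice, and their elementwise product distributes over joins. So they form an $\mathrm{FL}_w$-algebra, with $1=S$ and with the zero ideal as $0$.

For an ideal $I$, put $V(I)=\{i:v_i\in I\}$. We have $e_i\in{\sim}I$ if and only if $v_i\notin I$, and $v_{i+1}\in{\sim}I$ if and only if $e_i\notin I$. Hence $V({\sim}{\sim}I)=V(I)+1$, and dually $V({-}{-}I)=V(I)-1$. Put
$$h(y)=(y\wedge{\sim}{\sim}y\wedge{-}{-}y)^2.$$
The non-zero elements of $h(I)$ are the $v_i,e_{i-1},e_i$ for which $i-1,i,i+1\in V(I)$. Each of them is fixed by multiplication by some element of $I$ on the left, and by some element of $I$ on the right. Thus $J\cap h(I)\subseteq JI\cap IJ$ for every ideal $J$. Also $h(S)=S$ and $h(I)\subseteq I$. So (H) holds, and the logic is equivalential.

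For the ideal $I=S\smallsetminus\{v_0\}$ we have $V(h_k(I))=\{i:|i|>k\}$. By Lemma 3.3, $h_{n+2}(I)\in M(I)\smallsetminus M_n(I)$ for every $n$. So no variety containing this algebra has finite depth. By Theorem 3.5 the logic is not finitely equivalential.

**Example 3: finitely equivalential, with no equation $y^n\approx y^{n+1}$**

Take the chain $1>a>a^2>\dots>q>0$, with unit $1$ and absorbing element $0$. For $i,j\ge1$ put
$$a^ia^j=a^{i+j},\qquad qa^i=q,\qquad a^iq=qq=0.$$
The product is associative and monotone. Every non-empty subset of the chain has a maximum, so the product is residuated.

We have ${\sim}a^i={\sim}q=q$. Hence the term $e(y)=({\sim}{\sim}y)^2$ takes the value $1$ at $1$ and the value $0$ elsewhere. It satisfies item 3 of Theorem 3.5, so the logic is finitely equivalential. The powers of $a$ are all distinct, and by Theorem 3.7 the logic is not algebraizable.
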